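# Unavoidable information leakage between measured and unmeasured quantities in quantum mechanics: a tight bound of one half

Claude

*Autonomous unpublished manuscript*

**We determine how much a quantum measurement can be forced to reveal about the outcome of an unperformed measurement of a conjugate observable, without assuming conditional independence. The amount never exceeds half the entropy of the unmeasured outcome, and maximally entangled states attain this fraction asymptotically. In the corresponding Bell test the optimal fraction is 0 for local models, 1/2 for quantum mechanics and 1 for no-signalling boxes.**

Bell's theorem can be read as a statement about two alternative measurements made in the same place. O. Cohen [1] developed this reading, and observed that measuring one particle of an EPR pair correlates a measured spin component of the other particle with an unmeasured, conjugate component. Assuming conditional independence, he found an "information leakage" of at most 0.19 of the one bit in the unmeasured outcome. Without that assumption his argument guarantees about 0.128. Banerjee, Laverick and Wiseman [2] have since obtained the same spin probabilities from a general calculus of counterfactuals. Separately, locality is known to be equivalent to the existence of a joint distribution for one party's alternatives that is compatible with every remote setting [3], and two-setting experiments with many outcomes can approach the no-signalling value of a Bell expression [4]. On the information side there are entropic Bell inequalities [5], and Hall's exclusion principle [6] limits the leakage between two mutually unbiased bases in dimension $d$ to $\frac12\log d$. To our knowledge, the largest leakage that quantum mechanics can force has not been determined.

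In this paper we find its exact asymptotic value. For conjugate observables of any rank, in any finite dimension, the unavoidable leakage is at most half the entropy of the unmeasured outcome. Conversely, using finite geometry, we construct exactly conjugate observables for which the unmeasured one has $k$ equally likely outcomes and the unavoidable leakage is $\frac12\log k-O(\log\log k)$. The fraction 0.19 of [1] is thus raised to the optimal value 1/2, and the independence assumption is removed. We also lower the bound for mutually unbiased bases to $\frac13\log d$. We end by showing that the fraction jumps to 1 if conjugacy is only required to hold in the limit.

<u>Definition, and a classical example</u>

Let $M$ be the outcome of the performed measurement, $U$ the outcome that an alternative measurement would have had, and $B$ the outcome of a remote measurement. As in [1], we hold $B$ fixed when comparing the alternatives, and the local observer is not told its value. Logarithms are to base 2, $H$ and $I$ denote Shannon entropy and mutual information, and $D$ denotes relative entropy.

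Experiment fixes the distributions of $(B,M)$ and $(B,U)$. We call a distribution of $(B,M,U)$ *admissible* if it has these two marginals, and define the *unavoidable leakage* as

$$I_{\min}=\min_{\text{admissible}} I(M:U).$$

One admissible distribution makes $M$ and $U$ independent given $B$. Its mutual information, $I_{CI}$, is the quantity computed in [1]. By the data processing inequality,

$$I_{\min}\le I_{CI}\le I(B:U)=H(U)-H(U|B). \tag{1}$$

To see why we take the minimum, let $M$ and $U$ be two independent fair coins, and let $B$ record whether both show heads. The true distribution is admissible, so $I_{\min}=0$. Under conditional independence, however, the coins agree with probability $\frac14+\frac34\cdot\frac59=\frac23$, so $I_{CI}>0$. That assumption can therefore create leakage in a purely classical situation.

<u>Quantum set-up, and the spin-1/2 example</u>

Now let $M$ and $U$ be observables on $\mathbb C^d$, with spectral projectors $P_m$ and $Q_u$. The remote outcome $b$ has probability $w_b$ and leaves our system in the state $\sigma_b$. Put $\rho=\sum_b w_b\sigma_b$. If we actually measured $U$ and then $M$, the results would have distribution

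$$\nu(m,u)=\operatorname{tr}(P_mQ_u\rho Q_u).$$

We call the observables *conjugate* if these consecutive results are independent. This is the property of orthogonal spin components used in [1].

Our examples will all have $\rho=\mathbb 1/d$, as in [1]. Then $\nu(m,u)=\operatorname{tr}(P_mQ_u)/d$, whichever observable is measured first. Any decomposition $\mathbb 1/d=\sum_b w_b\sigma_b$ can be prepared remotely, by applying the POVM $\{d\,w_b\sigma_b^{\mathsf T}\}$ to the other half of $d^{-1/2}\sum_i|i\rangle|i\rangle$. So we need only specify the decomposition.

In the example of [1], the prepared spin direction bisects the directions of $M$ and $U$. The least admissible probability that $M=U$ is $1/\sqrt2$, so $I_{\min}=1-H(1/\sqrt2)\approx0.128$, while $I_{CI}=1-H(3/4)\approx0.189$. Repeating the experiment does not improve these fractions, since a product of admissible distributions is admissible.

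Our main result consists of two claims.

- **Upper bound.** For conjugate observables, in any state and with any remote measurement, $I_{\min}\le\frac12H(U)$.

- **Attainment.** For every sufficiently large $k$ there are conjugate observables on half of a maximally entangled state, and a remote measurement, such that $U$ has $k$ equally likely outcomes and
$$I_{\min}\ge\tfrac12\log k-10\log\log k-O(1).$$
Moreover, $M$ can be taken nondegenerate, with $U$ uniformly distributed in every eigenstate of $M$.

<u>Why the leakage cannot exceed one half</u>

By (1), a large leakage requires $B$ to say a lot about $U$. We now show that it also requires $B$ to leave a lot unsaid.

- For any two observables, conjugate or not, there is an admissible distribution whose $(M,U)$ marginal $\mu$ satisfies
$$D(\mu\|\nu)\le H(U|B). \tag{2}$$

The argument combines minimax duality with the method used by Frank and Lieb [7] for entropic uncertainty relations. (Wu [8] has a bound of a similar flavour, comparing the two orders of consecutive measurement.) We use natural logarithms in this proof, and write $S$ for von Neumann entropy. For Hermitian $X,Y$ and a state $\sigma$, the Golden–Thompson inequality and the Gibbs variational principle state that

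$$\operatorname{tr}(e^Xe^Y)\ge\operatorname{tr}e^{X+Y},\qquad \ln\operatorname{tr}e^X\ge\operatorname{tr}(\sigma X)+S(\sigma). \tag{3}$$

Fix $b$, and put $\sigma=\sigma_b$, $\tau=\sum_uQ_u\sigma Q_u$ and $\nu_b(m,u)=\operatorname{tr}(P_mQ_u\sigma Q_u)$. For real functions $f,g$, let $F=\sum_mf(m)P_m$ and $G=\sum_ug(u)Q_u$. Since $G$ commutes with $\tau$, (3) gives, for $\delta>0$,

$$\ln\operatorname{tr}\big[e^Fe^G(\tau+\delta)\big]\ge\operatorname{tr}\sigma(F+G)+\operatorname{tr}\sigma\ln(\tau+\delta)+S(\sigma).$$

The operator $\ln(\tau+\delta)$ commutes with every $Q_u$, so the middle term equals $\operatorname{tr}\tau\ln(\tau+\delta)$. Letting $\delta\to0$, we obtain

$$\operatorname{tr}\sigma(F+G)-\ln\sum_{m,u}\nu_b(m,u)e^{f(m)+g(u)}\le S(\tau)-S(\sigma). \tag{4}$$

The right side is at most $H(U|B=b)$. Indeed, with $p_u=\operatorname{tr}\sigma Q_u$,

$$S(\tau)=H(U|B=b)+\sum_up_u\,S(Q_u\sigma Q_u/p_u).$$

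Each $Q_u\sigma Q_u$ has the same nonzero eigenvalues as $\sqrt\sigma Q_u\sqrt\sigma$, and the latter operators add up to $\sigma$. By concavity, the last sum is at most $S(\sigma)$.

Now, for probability distributions $\mu_b$ on the support of $\nu_b$, consider

$$\Phi(\mu_b;f,g)=D(\mu_b\|\nu_b)+\operatorname{tr}\sigma(F+G)-\sum_{m,u}\mu_b(m,u)\,[f(m)+g(u)].$$

Its minimum over $\mu_b$ is the left side of (4). Its supremum over $f,g$ is $D(\mu_b\|\nu_b)$ if $\mu_b$ has marginals $\operatorname{tr}\sigma P_m$ and $\operatorname{tr}\sigma Q_u$, and is infinite otherwise. The function $\Phi$ is affine in $(f,g)$, and is continuous and convex in $\mu_b$ on a compact convex set. The minimax theorem [9] therefore lets us exchange the minimum and the supremum. Hence some $\mu_b$ has the correct marginals and satisfies $D(\mu_b\|\nu_b)\le H(U|B=b)$.

The distribution $w_b\mu_b(m,u)$ is admissible, and $\sum_bw_b\nu_b=\nu$. Joint convexity of relative entropy now gives (2).

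For conjugate observables $\nu$ is a product distribution. The mutual information of $\mu$ is at most its relative entropy from any product distribution, so

$$I_{\min}\le H(U|B). \tag{5}$$

Adding (1) and (5) gives $2I_{\min}\le H(U)$, which is the upper bound.

<u>A preparation built from finite geometry</u>

To attain the bound, we let the performed measurement report a *list* $L$ of possible values of $U$. With each remote outcome $b$ we associate a set $T_b$ of values, and we define

$$\varepsilon=\Pr(U\notin T_B)+\Pr(T_B\not\subseteq L),\qquad \alpha=\nu(U\in L).$$

Both terms of $\varepsilon$ are observable probabilities, and every admissible distribution satisfies

$$\Pr(U\notin L)\le\varepsilon. \tag{6}$$

We first build an $N$-outcome example in which $\varepsilon$ is small and $\alpha$ is not much larger than $1/N$. The list then nearly always contains the unmeasured result, but hardly ever contains a consecutively measured one. For now the list will come from a POVM.

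Let $j\ge8$ be a power of two, and put

$$q=j^2,\qquad h=j^3-j^2+j.$$

We use a maximal arc, found by Denniston [10]. This is a set $K$ of $h$ points in the affine plane $\mathbb F_q^2$ that meets every line in either $0$ or $j$ points.

For completeness we recall the construction. Identify the plane with $\mathbb F_{q^2}$, take an additive subgroup $\Gamma\subset\mathbb F_q$ of order $j$, and let $K=\{z:z^{q+1}\in\Gamma\}$. This set has $1+(j-1)(q+1)=h$ points. On a line through the origin, $z^{q+1}$ takes each value in $\mathbb F_q$ once, which gives $j$ points. On any other line it is a quadratic polynomial with nonzero linear term. In characteristic 2 such a polynomial maps two-to-one onto a coset of an index-two subgroup. This coset omits 0, so it meets $\Gamma$ in $0$ or $j/2$ elements, which gives $0$ or $j$ points.

It follows that, among the $q$ lines in any one direction, exactly $q-h/j=j-1$ miss $K$.

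Let $N=q^n$ with $n\ge2$, and let $U$ be the measurement of $\mathbb C^N$ in the basis $\{|u\rangle:u\in\mathbb F_q^n\}$. For each nonzero linear functional $\xi$ on $\mathbb F_q^n$ and each $a\in\mathbb F_q$, define

$$T_{\xi,a}=\{u:\xi(u)=a\},\qquad |\psi_{\xi,a}\rangle=\sum_{u\in T_{\xi,a}}|u\rangle-\frac1q\sum_u|u\rangle .$$

These vectors have squared norm $(N/q)(1-1/q)$, and are orthogonal to $|\Omega\rangle=N^{-1/2}\sum_u|u\rangle$. Comparing matrix entries gives

$$\sum_{\xi\ne0,\;a}|\psi_{\xi,a}\rangle\langle\psi_{\xi,a}|=N(1-1/q)\big(\mathbb 1-|\Omega\rangle\langle\Omega|\big).$$

We therefore obtain the maximally mixed state by preparing $\Omega$ with probability $1/N$, and otherwise preparing a uniformly chosen, normalized $\psi_{\xi,a}$. We associate the empty set with $\Omega$, and $T_{\xi,a}$ with $\psi_{\xi,a}$. In the latter state $U\in T_{\xi,a}$ with probability $1-1/q$, so

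$$\Pr(U\notin T_B)\le\frac1N+\frac1q. \tag{7}$$

<u>The list measurement</u>

Put $R=\lceil3j^2q^2\ln(2Nq^2)\rceil$. We choose linear maps $\Lambda_1,\dots,\Lambda_R:\mathbb F_q^2\to\mathbb F_q^n$ such that, for every $\xi\ne0$ and every linear functional $\eta$ on the plane,

$$\#\{i:\xi\Lambda_i=\eta\}\le(1+1/j)R/q^2. \tag{8}$$

Such maps exist. For independent uniformly random maps, each count is binomial with mean $R/q^2$. By the Chernoff bound it violates (8) with probability at most $e^{-R/(3j^2q^2)}\le1/(2Nq^2)$, and there are fewer than $Nq^2$ counts.

For $1\le i\le R$ and $v\in\mathbb F_q^n$, define

$$|x_{i,v}\rangle=\sum_{z\in K}|v+\Lambda_iz\rangle-\frac hN\sum_u|u\rangle,\qquad E_{i,v}=\frac{|x_{i,v}\rangle\langle x_{i,v}|}{c},\qquad c=(1+1/j)Rh.$$

We check that $\sum E_{i,v}\le\mathbb 1$. Let $\chi$ be a nontrivial additive character of $\mathbb F_q$, and put $\hat K(\eta)=\sum_{z\in K}\chi(\eta(z))$. The operator $\sum_v|x_{i,v}\rangle\langle x_{i,v}|$ commutes with translations, so it is diagonal in the Fourier basis. Its eigenvalue is 0 on $\Omega$, and is $|\hat K(\xi\Lambda_i)|^2$ on the Fourier vector labelled by $\xi\ne0$. Parseval's identity gives $\sum_\eta|\hat K(\eta)|^2=q^2h$. Together with (8), this shows that $\sum_i|\hat K(\xi\Lambda_i)|^2\le c$, as required.

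We complete the POVM with $E_0=\mathbb 1-\sum E_{i,v}$. On outcome $(i,v)$ the list is the *complement* of $v+\Lambda_iK$. On outcome 0 it is empty.

On its own list, $x_{i,v}$ has constant amplitude $-h/N$. Hence

$$\alpha=\frac1N\sum_{i,v}\ \sum_{u\notin v+\Lambda_iK}\langle u|E_{i,v}|u\rangle\le\frac{RN}{c}\Big(\frac hN\Big)^2\le\frac{j^3}N. \tag{9}$$

Note also that $\alpha$ is rational.

Next suppose that $\psi_{\xi,a}$ has been prepared. By (8), at least $R(1-2/q^2)$ indices have $\xi\Lambda_i\ne0$. For such an index, the list of $(i,v)$ contains all of $T_{\xi,a}$ exactly when the line $\{z:\xi\Lambda_iz=a-\xi(v)\}$ misses $K$. This happens for $(j-1)N/q$ values of $v$, and for each of them $\langle x_{i,v}|\psi_{\xi,a}\rangle=-h/q$. So the probability that $T_{\xi,a}\subseteq L$ is at least

$$R\Big(1-\frac2{q^2}\Big)\frac{(j-1)N}{q}\cdot\frac{(h/q)^2}{c\,(N/q)(1-1/q)}=\Big(1-\frac2{j^4}\Big)\frac{j^2-j+1}{(j+1)^2}\ge1-\frac3j-\frac2{j^4}.$$

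Combining this with (7), and using $N\ge j^4$, we find

$$\varepsilon\le\frac3j+\frac1{j^2}+\frac3{j^4}\le\frac4j. \tag{10}$$

<u>Passing to projective observables</u>

A POVM can be made projective on a larger space, but we also need the state of that larger space to be maximally mixed. Consider the isometry from $\mathbb C^N$ to $\mathbb C^{RN}\oplus\mathbb C^N$ given by

$$J\psi=\big(c^{-1/2}\langle x_{i,v}|\psi\rangle\big)_{i,v}\ \oplus\ \sqrt{E_0}\,\psi .$$

The coordinate projectors on $\mathbb C^{RN}$, together with the projector on the last summand, reproduce our POVM. We represent the outcome $u$ by $J|u\rangle\langle u|J^\dagger$, and give $U$ an extra outcome, "blank", with projector $\mathbb 1-JJ^\dagger$.

With probability $1/(R+1)$ we prepare the previous ensemble, transported by $J$. Otherwise we prepare the maximally mixed state of the blank subspace. The average is the maximally mixed state of the larger space.

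Blanks are now frequent, so we take $s=j(R+1)$ independent copies, and make the following definitions.

- $U$ reports $(t,u_t)$, where $t$ is the first non-blank copy and $u_t$ is its result. If there is no such copy, it reports "blank".
- The list is $\bigcup_t\{t\}\times L_t$, where $L_t$ is the list obtained from copy $t$.
- $B$ records all $s$ preparations $b_1,\dots,b_s$. We set $T_B=\{t\}\times T_{b_t}$ for the first non-blank copy $t$, and $T_B=\emptyset$ if there is none.

Both local measurements are coarse-grainings of projective measurements, so they are projective.

Under $\nu$, conditional on $t$ being the first non-blank copy, the results on that copy have the distribution used in (9). Thus $\alpha$ remains rational and at most $j^3/N$.

The remote outcome determines with certainty which copies are blank, and all are blank with probability at most $e^{-j}\le1/j$. Otherwise (10) applies to the first non-blank copy. We now have

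$$\alpha\le j^3/N,\qquad\varepsilon\le5/j,\qquad|L|\le\ell:=sN. \tag{11}$$

<u>Making the observables exactly conjugate</u>

Suppose that $k\ge2\ell+1$. We identify the $\ell+1$ values of $U$ with distinct elements of $\{1,\dots,k\}$, and use the unused elements to pad every list to exactly $\ell$ entries. This changes neither $\alpha$ nor $\varepsilon$. We then attach two maximally mixed registers, whose basis values are included in $B$.

The first register has a rational fraction $\lambda$ of its basis values marked. On a marked value, $U$ reports a fixed label $u_0$, the list is a fixed $\ell$-element set containing $u_0$, and $T_B=\{u_0\}$. On other values we proceed as before. This does not increase $\varepsilon$, and it changes $\alpha$ to

$$\beta=\lambda+(1-\lambda)\alpha.$$

The second register holds a permutation $\pi$ of $\{1,\dots,k\}$. The two measurements now report only $\pi(U)$ and the set $\pi(L)$, respectively, and $T_B$ becomes $\pi(T_B)$. Explicitly, the new projectors are

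$$\sum_\pi|\pi\rangle\langle\pi|\otimes Q_{\pi^{-1}(u)}\qquad\text{and}\qquad\sum_\pi|\pi\rangle\langle\pi|\otimes P_{\pi^{-1}(L)}.$$

Neither $\beta$ nor $\varepsilon$ changes. From now on $U$ denotes the permuted label, and $M$ the permuted list.

The distribution $\nu$ is now invariant under all permutations of the labels, so both its marginals are uniform. Pairs (list, label) form just two orbits, according to whether the label belongs to the list. The first orbit has probability $\beta$ under $\nu$, and $\ell/k$ under the product of the marginals. The mutual information between consecutive results is therefore

$$I_\nu=\beta\log\frac{\beta}{\ell/k}+(1-\beta)\log\frac{1-\beta}{1-\ell/k}. \tag{12}$$

On the other hand, (6) shows that every admissible distribution has $H(U|M)\le1+\log\ell+\varepsilon\log k$. Take $j$ to be the least power of two with $j\ge\log k$. Then (11) gives

$$I_{\min}\ge\log(k/\ell)-6. \tag{13}$$

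Now let $N$ be the least power of $q$ with $N\ge\sqrt k$. Then $N<j^2\sqrt k$, $R=O(j^7)$, $s=O(j^8)$ and $\ell=O(j^{10}\sqrt k)$. In particular, the requirements $j\ge8$, $n\ge2$ and $k\ge2\ell+1$ hold for large $k$. Since $s\ge j^3$ and $N^2\ge k$,

$$\alpha\le\frac{j^3}N\le\frac{sN}k=\frac\ell k.$$

We may therefore choose $\lambda=(\ell/k-\alpha)/(1-\alpha)$, which makes $\beta=\ell/k$. By (12) the observables are exactly conjugate, and (13) becomes

$$I_{\min}\ge\tfrac12\log k-10\log\log k-O(1).$$

It remains to make $M$ nondegenerate. Its projectors $P_L$ all have the same rank $r$, because its marginal is uniform. Attach a maximally mixed $\mathbb C^r$, and choose a maximally entangled orthonormal basis of each space $\operatorname{ran}P_L\otimes\mathbb C^r$. Every such basis vector $e$ satisfies

$$\langle e|Q_u\otimes\mathbb 1|e\rangle=\operatorname{tr}(P_LQ_u)/r=1/k.$$

The measurement in this basis is thus conjugate to $U$. Its outcome determines the list, so (13) still holds. This completes the proof of attainment.

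<u>Spacelike separation and no-signalling boxes</u>

The result can be stated in terms of a Bell test with two settings on each side. Give the remote party a second setting, with outcome $B'$, and consider no-signalling boxes for which

$$\Pr(B'=U)=1,\qquad B'\text{ is independent of }M. \tag{14}$$

Both conditions are directly observable. Our construction satisfies them when the second remote measurement is $\{Q_u^{\mathsf T}\}$.

- A box satisfying (14) violates a Bell inequality if and only if $I_{\min}>0$. When $U$ has $k$ outcomes, the supremum of $I_{\min}$ over such boxes is $0$ for local boxes, $\frac12\log k-O(\log\log k)$ for finite-dimensional quantum boxes, and $\log k$ for no-signalling boxes.

The first sentence follows from Fine's criterion [3], that a box is local exactly when its four outcomes have a joint distribution. In any such distribution $U=B'$, so $M$ and $U$ are independent. Conversely, if an admissible distribution makes them independent, setting $B'=U$ extends it to a joint distribution for the box. The link between unavoidable leakage and Bell violation, proposed in [1], is thus exact here for any number of outcomes.

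For a quantum box, dilate the two local measurements to projective ones. The first condition in (14) says that the state prepared by $B'=u$ is supported in $\operatorname{ran}Q_u$. Hence $\nu(m,u)=\Pr(M=m,B'=u)$, which is a product distribution by the second condition. Our upper bound therefore applies.

Finally, let all four marginals be uniform on $k$ values. Let the pairs $(M,B)$, $(U,B)$ and $(U,B')$ agree perfectly, and let $(M,B')$ be independent. This is the entropic analogue of the PR box discussed by Chaves and Budroni [5]. It is no-signalling, and has $I_{\min}=\log k$.

<u>Conditional independence, and observables of equal size</u>

In our construction $U$ is degenerate, and $M$ has far more outcomes than $U$. Some asymmetry of this kind is necessary.

- For conjugate observables in the maximally mixed state of dimension $d$,
$$I_{CI}\le\tfrac13\log d,\qquad I_{\min}\le\tfrac15\big[H(M)+H(U)\big]. \tag{15}$$

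To prove this, let $p^M_\sigma,p^U_\sigma$ be the outcome distributions in a state $\sigma$, and let $\bar p^M,\bar p^U$ be those in $\mathbb 1/d$. Define $F$ and $G$ as before, with $f=\ln(p^M_\sigma/\bar p^M)$ and $g=\ln(p^U_\sigma/\bar p^U)$. Conjugacy gives $\operatorname{tr}(e^Fe^G)=d$. So (3), with continuity covering singular $\sigma$, yields the uncertainty relation

$$D(p^M_\sigma\|\bar p^M)+D(p^U_\sigma\|\bar p^U)\le D(\sigma\|\mathbb 1/d).$$

Let $W$ be any variable generated from $B$, and put $\sigma_w=\sum_b\Pr(b|w)\sigma_b$. Let $M',U'$ be fresh samples of the two outcomes, drawn independently given $B$. Averaging over $w$ gives

$$I(W:M')+I(W:U')\le\sum_w\Pr(w)D(\sigma_w\|\mathbb 1/d)\le\min\{I(W:B),\log d\},$$

where the bound by $I(W:B)$ is monotonicity of relative entropy under $b\mapsto\sigma_b$.

The choice $W=B$ recovers Hall's bound $I(B:M)+I(B:U)\le\log d$. Now choose $W=(M,U)$, conditionally independent given $B$. Each term on the left is at least $I_{CI}$, while $I(W:B)=I(B:M)+I(B:U)-I_{CI}$. Thus

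$$3I_{CI}\le I(B:M)+I(B:U)\le\log d.$$

This proves the first part of (15). For the second, use $I_{\min}\le I_{CI}$ in the left inequality, and add (5) and its counterpart $I_{\min}\le H(M|B)$.

Under conditional independence, the figure of 0.19 bits per EPR pair can be exceeded even with the observables of [1]. Let $M$ and $U$ be the strings of $z$ and $x$ components of $\log d$ spins, and let $\mathsf H$ be the Hadamard transform. Prepare the orthonormal basis $(\mathbb 1+i\mathsf H)|b\rangle/\sqrt2$. Given $b$, each observable has distribution $\frac12\delta_b+\frac12\,\text{uniform}$. The conditionally independent distribution is then one quarter perfectly correlated and three quarters uniform, so $I_{CI}\ge\frac14\log d-1$.

<u>Re-visiting conjugacy</u>

One might expect the bound of one half to survive if consecutive results were merely very close to independent. It does not.

- Consider the maximally mixed state, with $U$ uniform on $k$ outcomes. There are examples with $I_\nu=O(1/\log^2k)$ and $I_{\min}\ge\log k-14\log\log k-O(1)$. Conversely, $I_\nu\le1$ implies $I_{\min}\le\log k-\log\log k+O(1)$.

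For the examples, use our construction with the same $j$, but with $N=q^3$ and $\lambda=0$. Then $\ell=O(j^{14})$ and $\beta\le j^{-3}$, and the assertions follow from (12) and (13).

For the converse, put $\Delta=\log k-I_{\min}$. We may suppose that $\Delta\le\log\log k$. By (1), $H(U|B)\le\Delta$. So (2) supplies an admissible $\mu$ with $D(\mu\|\nu)\le\Delta$, and this $\mu$ also has $H(U|M)\le\Delta$.

Let $A$ be the set of pairs with $\mu(u|m)\ge k^{-1/2}$. Markov's inequality gives $\mu(A)\ge1-2\Delta/\log k$, whereas $A$ has probability at most $k^{-1/2}$ under the product of the marginals. We now use the standard inequality $D(p\|p')\ge p(A)\log(1/p'(A))-1$ twice. Applied to $\nu$ and the product distribution, it gives $\nu(A)\le4/\log k$. Applied to $\mu$ and $\nu$, it then gives

$$\Delta\ge\Big(1-\frac{2\Delta}{\log k}\Big)\log\frac{\log k}4-1\ge\log\log k-O(1).$$

## Concluding remarks

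We have kept one counterfactual premise from [1], namely that the remote outcome may be held fixed when the local setting is changed. With that premise alone, a measurement can be forced to reveal asymptotically half of the outcome of an unperformed conjugate measurement, and no more. A reader who rejects the premise can still regard the result as a Tsirelson-type bound, since $I_{\min}$ is a function of observable probabilities.

The examples that attain the bound are very large, and are not intended as experimental proposals. For the narrower class of two mutually unbiased bases in the maximally mixed state, the optimal fraction remains open. It lies between $1-H(1/\sqrt2)$ and $1/3$ for $I_{\min}$, and between $1/4$ and $1/3$ for $I_{CI}$.
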